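# A Short Proof of the Rate Regions for Private Authentication with Controllable Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract**—Secret-key authentication is considered for an identifier whose measurements are controlled by cost-constrained actions. Günlü, Kittichokechai, Schaefer, and Caire found the optimal trade-offs among key rate, storage rate, privacy leakage, and action cost, for visible and hidden sources and for generated and chosen keys. A short, self-contained proof of all four characterizations is given. A chain-rule identity reduces the privacy constraint to a bound on what the helper data and the key disclose together. Achievability then follows from one elementary bound on a race of exponential clocks, without typical sequences, and one single-letterization serves all four converses. The proof also gives smaller alphabets for the auxiliary random variables.

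## I. Introduction

We revisit the private authentication problem of [1]. An encoder measures a biometric or physical identifier and produces public helper data for a secret key. A decoder uses the helper data to choose how the identifier is measured again, and must then recover the key. An eavesdropper sees the helper data and a measurement of its own. It should learn almost nothing about the key, and as little as possible about the identifier.

The model builds on one-way key agreement [2], [3], with privacy constraints [4], [5], side information at the eavesdropper [6], noisy enrollment [7], and action-dependent measurements [8]. The main result of [1] is a single-letter description of the achievable region in four cases: the source is visible or hidden, and the key is generated or chosen.

### A. Motivation

The achievability proof in [1] uses a superposition codebook with bins and subbins. Its analysis needs the covering, packing, and Markov lemmas, and two imported entropy bounds for typical sequences. The privacy leakage is computed separately for visible and hidden sources, and the storage converse is derived separately for generated and chosen keys.

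Later work extends the model. In [9], output statistics of random binning [10] give strong secrecy for a more general measurement channel, with seven bin indices and nine cases in the proof. Information-spectrum methods are applied in [11] to degraded and less noisy channels without actions. The treatment of compound channels in [12] keeps a layered codebook and builds its converse on [1]. Our aim is to find out how little is needed to prove the original regions.

### B. Summary of Contributions and Organization

Our tools are known. Sampling by an exponential race, its use in successive layers, and the relation between the entropy of the sample and the information carried by the clocks are due to Li and El Gamal [13]. Lemma 1 below is a weak, finite version of the Poisson matching lemma of Li and Anantharam, with random labels as in their Wyner–Ziv code [14]. A related use of hash bits appears in [15]. Proving secrecy with a fictitious decoder at the eavesdropper goes back to Wyner [16]. The auxiliary variables in our converse and the insertion of channel outputs into the conditioning follow [1]. The telescoping sum and the support reduction are forms of standard arguments in [17], and the one-time pad step is that of [2], [4].

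We combine these tools as follows.

- Lemma 2 expresses the privacy leakage of any reliable code through the information disclosed by the helper data and the key together. It is used in both directions of the proof and removes the distinction between visible and hidden sources.
- Every codeword is selected by the same rule, and the helper data and the key are bits of the codeword labels. The selected words are exactly i.i.d. One recovery statement, Lemma 3, then gives reliability, secrecy, uniformity, and privacy.
- One inequality gives the storage converse in both key models, and one reweighting step, applied twice, gives the cardinality bounds.

No coding theorem or lemma from the cited papers is assumed. Apart from basic properties of entropy, we use the inequalities of Fano, Chebyshev, and Markov, and an elementary fact about vertices of polytopes.

Section II defines the models. Section III states the regions and rewrites them in terms of three quantities. Section IV concludes, and the Appendix contains the proofs.

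### C. Notation

All source, measurement, action, and auxiliary alphabets are finite, and logarithms are to base 2. We write $X^i=(X_1,\ldots,X_i)$ and $X_i^n=(X_i,\ldots,X_n)$. The $n$-fold product of a distribution or channel $P$ is $P^n$. The symbol $\emptyset$ denotes a constant random variable, $X-Y-Z$ a Markov chain, $H_b$ the binary entropy function, and $\oplus$ bitwise addition. Terms $o(\cdot)$ refer to $n\to\infty$ with the single-letter distribution fixed.

## II. Problem Formulations

Fix $P_X$, $P_{\widetilde X|X}$, $P_{YZ|XA}$, and a cost function $\Gamma:\mathcal A\to[0,\infty)$. The source $X^n$ and the encoder measurement $\widetilde X^n$ are i.i.d. according to $P_XP_{\widetilde X|X}$. The helper data $W$ determine the actions $A^n$. Given $(X^n,\widetilde X^n,W)$ and the key $K$, the measurements $(Y^n,Z^n)$ have distribution $P^n_{YZ|XA}(\cdot|X^n,A^n)$. The decoder sees $(W,Y^n)$ and the eavesdropper sees $(W,Z^n)$.

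### A. Generated-secret Model

**Definition 1.** A code consists of deterministic maps
$$(W,K)=f(\widetilde X^n),\qquad A^n=f_a(W),\qquad \hat K=\varphi(W,Y^n),$$
where $W$ and $K$ take values in finite sets $\mathcal W$ and $\mathcal K$. ◊

**Definition 2.** A tuple $(R_k,R_w,\Delta,C)\in\mathbb R_+^4$ is *achievable* if, for every $\delta>0$, there are $n\ge1$ and a code with $\log|\mathcal K|=nR_k$ and
$$\Pr[\hat K\ne K]\le\delta\qquad\text{(reliability)}\tag{1}$$
$$I(K;W,Z^n)\le n\delta\qquad\text{(secrecy)}\tag{2}$$
$$H(K)\ge n(R_k-\delta)\qquad\text{(uniformity)}\tag{3}$$
$$\log|\mathcal W|\le n(R_w+\delta)\qquad\text{(storage)}\tag{4}$$
$$I(X^n;W,Z^n)\le n(\Delta+\delta)\qquad\text{(privacy)}\tag{5}$$
$$\mathbb E[\Gamma^{(n)}(A^n)]\le C+\delta\qquad\text{(cost)}\tag{6}$$
where $\Gamma^{(n)}(a^n)=\frac1n\sum_i\Gamma(a_i)$. The closure of the set of achievable tuples is $\mathcal R_{gs}$. ◊

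### B. Chosen-secret Model

**Definition 3.** In the chosen-secret model, $K$ is uniform on $\mathcal K$ and independent of $(X^n,\widetilde X^n)$, and the encoder computes $W=f(\widetilde X^n,K)$. The rest of Definitions 1 and 2 is unchanged. The resulting region is $\mathcal R_{cs}$. ◊

**Remark 1.** A visible source is the case $\widetilde X=X$, so these two models contain all four problems of [1].

## III. Key-storage-leakage-cost Regions

Let $N=|\widetilde{\mathcal X}||\mathcal A|$.

**Theorem 1** (*Generated-secret*)**.** The region $\mathcal R_{gs}$ consists of the tuples $(R_k,R_w,\Delta,C)\in\mathbb R_+^4$ such that
$$R_k\le I(V;Y|A,U)-I(V;Z|A,U)\tag{7}$$
$$R_w\ge I(\widetilde X;A)+I(V;\widetilde X|A,Y)\tag{8}$$
$$\Delta\ge I(X;A,V,Y)+I(X;Z|A,U)-I(X;Y|A,U)\tag{9}$$
and $\mathbb E[\Gamma(A)]\le C$ for some distribution $P_XP_{\widetilde X|X}P_{A|\widetilde X}P_{YZ|XA}P_{V|\widetilde XA}P_{U|V}$. The set is the same whether $\mathcal U$ and $\mathcal V$ range over all finite alphabets or are restricted by
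$$|\mathcal U|\le N+2,\qquad |\mathcal V|\le|\widetilde{\mathcal X}|(N+2)+2.\tag{10}$$

*Proof:* The words $A^n$, $U^n$, and $V^n$ are selected by three successive races, and their labels supply the helper data and the key. The converse uses one telescoping sum and two applications of the chain rule. See Appendices A and B. ∎

**Theorem 2** (*Chosen-secret*)**.** The region $\mathcal R_{cs}$ is described as in Theorem 1, including (10), with (8) replaced by
$$R_w\ge I(\widetilde X;A,V)-I(U;Y|A)-I(V;Z|A,U).\tag{11}$$

*Proof:* A generated key masks the chosen key. Only the last step of the storage converse changes. See Appendices C and D. ∎

**Remark 2.** These statements give Theorems 3 and 4 of [1], and for $\widetilde X=X$ they give Theorems 1 and 2 of [1]. The bounds on $(|\mathcal U|,|\mathcal V|)$ in [1] are $(N+2,(N+2)(N+1))$ for a visible source and $(N+3,(N+3)(N+2))$ for a hidden source. Both follow from (10), because $|\widetilde{\mathcal X}|\le N$.

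### A. Rate Region Comparisons and Discussions

Call $(A,U,V)$ *nested* if $U$ is a function of $V$, $A$ is a function of $U$, and the joint distribution is $P_XP_{\widetilde X|X}P_{V|\widetilde X}P_{YZ|XA}$. Such a distribution has the form required in Theorem 1. Conversely, replacing $U$ by $(A,U)$ and $V$ by $(A,U,V)$ makes any distribution in Theorem 1 nested. This changes none of (7)–(9) and (11), since $U-V-(A,X,\widetilde X,Y,Z)$.

We therefore work with nested triples, and define
$$\kappa=I(V;Y|U)-I(V;Z|U),\quad \rho=I(\widetilde X;A)+I(\widetilde X;V|A,Y),\quad \lambda=I(X;V,Z).\tag{12}$$
For $B\in\{Y,Z\}$ and $F\in\{A,U\}$, the chains $V-(U,X)-B$ and $V-(F,\widetilde X)-B$ give
$$I(X;B|U)=I(V;B|U)+I(X;B|V)\tag{13}$$
$$I(\widetilde X;V|F,B)=I(\widetilde X;V|F)-I(V;B|F).\tag{14}$$

By (13), the right side of (9) is $I(X;V)+I(X;Z|V)-\kappa=\lambda-\kappa$. By (14) with $F=A$, we have $\rho=I(\widetilde X;V)-I(U;Y|A)-I(V;Y|U)$, so the right side of (11) is $\rho+\kappa$. The rate bounds thus read
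$$R_k\le\kappa,\qquad \Delta\ge\lambda-\kappa,\qquad R_w\ge\begin{cases}\rho&\text{(generated)}\\ \rho+\kappa&\text{(chosen).}\end{cases}\tag{15}$$
Here $\lambda$ is the leakage rate if the key were published. Keeping the key secret saves $\kappa$.

We also record two identities. The first is (14) with $F=U$, and the second is obtained by expanding (12):
$$I(\widetilde X;V|U,Z)=I(\widetilde X;V|U,Y)+\kappa\tag{16}$$
$$\rho=H(\widetilde X)-I(\widetilde X;Y|A)-H(\widetilde X|V,Y).\tag{17}$$

## IV. Conclusion

We proved the four regions of [1] with deterministic codes and smaller auxiliary alphabets. One estimate on exponential clocks replaced the typicality analysis, and one identity tied the privacy leakage to the secrecy of the key. As in [1], secrecy is measured per source symbol. Strong secrecy and the correlated-noise model of [9] are not addressed.

## Appendix: Proofs of Theorems 1 and 2

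We begin with two lemmas.

**Lemma 1.** Let $p$ and $q$ be distributions on a finite set $\mathcal M$. Give each $m\in\mathcal M$ an exponential *clock* $T_m$ of mean 1 and a uniform *label* $h_m\in\{0,1\}^\ell$, all independent. Let
$$M=\arg\min_m \frac{T_m}{p(m)},\qquad \hat M=\arg\min_{m:\,h_m=h_M}\frac{T_m}{q(m)},$$
where $t/0=\infty$ and ties are broken in a fixed order. Then $M\sim p$, and whenever $p(m)q(m)>0$,
$$\Pr[\hat M\ne M\mid M=m]\le 2^{-\ell}\,\frac{p(m)}{q(m)}.$$

*Proof:* Let $\tau=T_M/p(M)$. The joint density of $(M,\tau)$ at $(m,t)$ is
$$p(m)e^{-tp(m)}\prod_{m'\ne m}e^{-tp(m')}=p(m)e^{-t}.$$
Hence $M\sim p$, and $\tau$ has mean 1 and is independent of $M$.

Given $(M,\tau)=(m,t)$, each other clock $T_{m'}$ is conditioned only to exceed $tp(m')$. By memorylessness, its density is still at most 1. An error requires some $m'\ne m$ with $h_{m'}=h_m$ and $T_{m'}\le t\,p(m)q(m')/q(m)$. The labels are independent of the clocks, so for each $m'$ this has probability at most $2^{-\ell}t\,p(m)q(m')/q(m)$. Sum over $m'$ and average over $t$. ∎

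**Lemma 2.** Every code, in either model, satisfies
$$I(X^n;W,Z^n)=I(X^n;W,K,Z^n)-H(K|W,Z^n)+\theta$$
for some $\theta$ with $0\le\theta\le H(K|W,Y^n)$.

*Proof:* By the chain rule, the identity holds with $\theta=H(K|W,X^n,Z^n)$. Since $W$ determines the actions, $K-(W,X^n)-(Y^n,Z^n)$. Thus $\theta=H(K|W,X^n,Y^n,Z^n)\le H(K|W,Y^n)$. ∎

## Proof of Theorem 1

### A. Proof of Achievability

Fix a nested triple with $\kappa\ge0$ and $\mathbb E[\Gamma(A)]\le C$. A *layer* is one of the three pairs
$$(F,G)=(\emptyset,A),\quad(A,U),\quad(U,V).$$

*Codebook Generation:* In each layer, give every word $g^n\in\mathcal G^n$ an exponential clock $T(g^n)$ of mean 1 and a label that is an infinite string of fair bits. All clocks and labels are independent of each other and of $(X^n,\widetilde X^n)$. Their collection $S$ is the public codebook. Entropies conditioned on $S$ are averages over its values.

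*Encoding:* Going through the layers in order, the encoder selects
$$G^n=\arg\min_{g^n}\frac{T(g^n)}{P^n_{G|F\widetilde X}(g^n|F^n,\widetilde X^n)}.$$
The helper data are $W=(W_a,W_u,W_v)$. The three parts are the first $\lceil nr+n^{2/3}\rceil$ bits of the labels of $A^n$, $U^n$, and $V^n$, where $r$ equals, respectively,
$$r_a=I(\widetilde X;A),\qquad r_u=I(\widetilde X;U|A,Y),\qquad r_v=I(\widetilde X;V|U,Y).$$
The key $K$ consists of the $k=\lceil n\kappa\rceil$ bits that follow $W_v$ in the label of $V^n$.

*Storage Rate:* The chain rule gives $r_a+r_u+r_v=\rho$, so $\log|\mathcal W|=n\rho+o(n)$.

*Decoding:* For now, let $(Y^n,Z^n)$ be the channel outputs for the inputs $(X^n,A^n)$. We account for errors in recovering $A^n$ when the codebook is fixed. By Lemma 1, averaged over $S$, the sequence $(X^n,\widetilde X^n,V^n,Y^n,Z^n)$ is exactly i.i.d. with the single-letter distribution.

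**Lemma 3.** Let $(F,G)$ be a layer and let $B\in\{\emptyset,Y,Z\}$, with $B=\emptyset$ in the first layer. If $\ell\ge nI(\widetilde X;G|F,B)+n^{2/3}$, then $G^n$ can be recovered from $(F^n,B^n,S)$ and the first $\ell$ bits of its label, with error probability $o(1)$.

*Proof:* The clocks and labels of this layer are independent of $(\widetilde X^n,F^n,B^n)$, because the measurements depend on $S$ only through $A^n$. Condition on these three sequences and apply Lemma 1 with
$$p=P^n_{G|F\widetilde X}(\cdot|F^n,\widetilde X^n),\qquad q=P^n_{G|FB}(\cdot|F^n,B^n).$$
The error probability is at most $\mathbb E[\min\{1,2^{\Sigma-\ell}\}]$, where
$$\Sigma=\sum_{i=1}^n\log\frac{P_{G|F\widetilde X}(G_i|F_i,\widetilde X_i)}{P_{G|FB}(G_i|F_i,B_i)}.$$
The summands are i.i.d. and bounded. Their mean is $I(\widetilde X;G|F,B)$, since $G-(F,\widetilde X)-B$. By Chebyshev's inequality, $\Sigma-\ell\le-\frac12n^{2/3}$ with probability $1-o(1)$. ∎

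The action encoder applies Lemma 3 to $W_a$ and obtains an estimate $\hat A^n$. The decoder applies it with $B=Y$ to $W_u$ and then to $W_v$, and reads $\hat K$ from the label of its estimate of $V^n$. All these estimates are correct with probability $1-o(1)$.

*Action Cost:* Since $A^n$ is i.i.d. and $\Gamma$ is bounded, $\mathbb E\big|\Gamma^{(n)}(\hat A^n)-\mathbb E[\Gamma(A)]\big|\to0$.

*Information in the Codebook:* We show that, once a selected word is known, $S$ reveals little else. Lemma 3 with $B=\emptyset$ and Fano's inequality give
$$H(G^n|F^n,S)\le nI(\widetilde X;G|F)+o(n)$$
in every layer. Summing over the layers up to $G$ yields $H(G^n|S)\le nI(\widetilde X;G)+o(n)$. Hence, for $G\in\{U,V\}$,
$$
\begin{aligned}
I(S;X^n,\widetilde X^n,Z^n|G^n)&\overset{(a)}{=}I(S;\widetilde X^n|G^n)\\
&\overset{(b)}{=}I(\widetilde X^n;G^n|S)-nI(\widetilde X;G)\le o(n)
\end{aligned}\tag{18}
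$$
where $(a)$ holds because $G^n$ determines $A^n$, so that $S-(\widetilde X^n,G^n)-(X^n,Z^n)$, and $(b)$ follows by expanding $I(\widetilde X^n;S,G^n)$ in two ways and using the independence of $S$ and $\widetilde X^n$.

*Secrecy-leakage Rate:* We have
$$
\begin{aligned}
H(K|W,Z^n,S)&\overset{(a)}{\ge}H(K|W_v,U^n,Z^n,S)\\
&\ge H(W_v,K|U^n,Z^n,S)-nr_v-o(n)\\
&\overset{(b)}{\ge}H(V^n|U^n,Z^n,S)-nr_v-o(n)\\
&\ge H(\widetilde X^n|U^n,Z^n,S)-H(\widetilde X^n|V^n,Z^n)-nr_v-o(n)\\
&\overset{(c)}{\ge}nI(\widetilde X;V|U,Z)-nr_v-o(n)=n\kappa-o(n)
\end{aligned}\tag{19}
$$
where $(a)$ holds because $(U^n,S)$ determines $(W_a,W_u)$. For $(b)$, note that by (16) the string $(W_v,K)$ is long enough for Lemma 3 with $B=Z$, and apply Fano's inequality. Step $(c)$ uses (18) with $G=U$, and the final equality is (16).

*Privacy-leakage Rate:* Since $(V^n,S)$ determines $(W,K)$, (18) with $G=V$ gives
$$I(X^n;W,K,Z^n|S)\le nH(X)-H(X^n|V^n,Z^n,S)\le n\lambda+o(n).\tag{20}$$
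Lemma 2 will turn this into the privacy bound once $S$ is fixed.

*Selection of a Codebook:* The actual system applies $\hat A^n$ rather than $A^n$. Let its measurements be those above when $\hat A^n=A^n$, and fresh channel outputs otherwise. The two versions agree with probability $1-o(1)$. By Fano's inequality, each version of $Z^n$ has entropy $o(n)$ given the other. Reliability, (19), and (20) therefore hold for the actual measurements, which we use from now on.

Each value $s$ of $S$ defines a deterministic code. For this code, let
$$D(s)=\Pr[\hat K\ne K]+\frac{k-H(K|W,Z^n)}{n}+\mathbb E\big|\Gamma^{(n)}(\hat A^n)-\mathbb E[\Gamma(A)]\big|$$
and $\Lambda(s)=\frac1nI(X^n;W,K,Z^n)$. All these terms are nonnegative, and we have shown that $\mathbb E[D(S)]\to0$ and $\mathbb E[\Lambda(S)]\le\lambda+o(1)$. For fixed $\eta>0$ and large $n$, Markov's inequality gives
$$\Pr[D(S)>\eta]+\Pr[\Lambda(S)>\lambda+\eta]\le\frac{\lambda}{\lambda+\eta}+o(1)<1.$$
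Thus there are codebooks $s_n$ with $D(s_n)\to0$ and $\Lambda(s_n)\le\lambda+o(1)$. For these codes, Lemma 2 and Fano's inequality yield
$$I(X^n;W,Z^n)\le n(\lambda-\kappa)+o(n).$$

*Secret-key Rate:* Let $R_k\in[0,\kappa]$ be rational, and take $n$ with $nR_k$ an integer. Keep only the first $nR_k$ bits $K'$ of $K$. Then
$$nR_k-H(K'|W,Z^n)\le k-H(K|W,Z^n)=o(n).\tag{21}$$
The left side is the sum of the nonnegative terms $nR_k-H(K')$ and $I(K';W,Z^n)$, so (2) and (3) hold for $K'$. Shortening the key preserves the other four constraints. Taking the closure proves achievability of (15).

### B. Proof of Converse

Take an achievable tuple, a number $\delta\in(0,\frac12]$, and a code satisfying (1)–(6). Fano's inequality gives $H(K|W,Y^n)\le n\epsilon$, where $\epsilon=H_b(\delta)+\delta R_k$. Every step below, except (26), is valid in both key models.

Let $U_i=(W,Z^{i-1},Y_{i+1}^n)$, and let $J$ be uniform on $\{1,\ldots,n\}$ and independent of everything else. Set
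$$U=(J,U_J),\qquad V=(U,K),\qquad (X,\widetilde X,A,Y,Z)=(X_J,\widetilde X_J,A_J,Y_J,Z_J).$$
Given $(\widetilde X^n,W,K)$, the triples $(X_i,Y_i,Z_i)$ are independent. The $i$th triple is drawn from $P_{X|\widetilde X}P_{YZ|XA}$ with inputs $(\widetilde X_i,A_i)$. Since $(J,W)$ determines $A$, the triple $(A,U,V)$ is nested. Define $\kappa,\rho,\lambda$ by (12).

*Action Cost:* By (6), $\mathbb E[\Gamma(A)]\le C+\delta$.

*Secret-key Rate:* The collections $(U_i,Z_i)$ and $(U_{i+1},Y_{i+1})$ coincide, so the following sum telescopes:
$$n\kappa=\sum_{i=1}^n\big[H(K|U_i,Z_i)-H(K|U_i,Y_i)\big]=H(K|W,Z^n)-H(K|W,Y^n).\tag{22}$$
With (2) and (3), this gives $R_k\le\kappa+2\delta+\epsilon$.

*Privacy-leakage Rate:* Given $(W,K,X^n,Z^n)$, the $Y_j$ are independent, and the distribution of $Y_j$ depends only on $(X_j,A_j,Z_j)$. We may therefore insert $Y_{i+1}^n$ in the chain rule:
$$H(X^n|W,K,Z^n)=\sum_{i=1}^nH(X_i|W,K,Z^n,X_{i+1}^n,Y_{i+1}^n)\le nH(X|V,Z).\tag{23}$$
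Hence $I(X^n;W,K,Z^n)\ge n\lambda$. By (22), $H(K|W,Z^n)\le n(\kappa+\epsilon)$. Lemma 2 now gives $\Delta+\delta\ge\lambda-\kappa-\epsilon$.

*Storage Rate:* Given $(W,K,\widetilde X^n,Y^n)$, the $Z_j$ are independent, and the distribution of $Z_j$ depends only on $(\widetilde X_j,A_j,Y_j)$. The argument for (23), in the opposite order, gives
$$H(\widetilde X^n|W,K,Y^n)=\sum_{i=1}^nH(\widetilde X_i|W,K,Y^n,\widetilde X^{i-1},Z^{i-1})\le nH(\widetilde X|V,Y).\tag{24}$$
Moreover, $H(Y^n|W)\le nH(Y|A)$ and $H(Y^n|\widetilde X^n,W,K)=nH(Y|\widetilde X,A)$, so
$$I(K;Y^n|W)+I(\widetilde X^n;Y^n|W,K)\le nI(\widetilde X;Y|A).$$
Combining these two bounds with (17), we obtain
$$
\begin{aligned}
I(\widetilde X^n;W,K)&=nH(\widetilde X)-H(\widetilde X^n|W,K,Y^n)-I(\widetilde X^n;Y^n|W,K)\\
&\ge n\rho+I(K;Y^n|W).
\end{aligned}\tag{25}
$$
For a generated key, it follows that
$$n(R_w+\delta)\ge H(W)\ge I(\widetilde X^n;W,K)-H(K|W)\ge n\rho-H(K|W,Y^n)\ge n(\rho-\epsilon).\tag{26}$$

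*Cardinality Bounds:* Start from any nested triple. Apply the following step first to the layer $(F,G)=(A,U)$ and then to $(F,G)=(U,V)$.

Keep $P_{\widetilde XV|G}$ fixed, and vary $\pi=P_G$ within its present support, subject to leaving $P_{\widetilde XF}$ unchanged. This imposes $|\widetilde{\mathcal X}||\mathcal F|$ linear equations, which force $\pi$ to have total mass 1. The triple remains nested, and the cost is unchanged. Consider (17) and the expressions
$$\kappa=H(Y|U)-H(Z|U)-H(Y|V)+H(Z|V),\qquad\lambda=H(X)-H(X|V,Z).$$
Each term is either determined by $P_{\widetilde XF}$ or is an entropy conditioned on variables that determine $G$. Thus $\kappa$, $\lambda$, and $\rho$ are affine in $\pi$.

Fix $\kappa$ and $\lambda$ by two more equations, and minimize $\rho$ over the resulting nonempty polytope. The minimum is attained at a vertex. A vertex of a set defined by $\pi\ge0$ and $d$ linear equations has at most $d$ nonzero coordinates, so we obtain
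$$|\mathcal G|\le|\widetilde{\mathcal X}||\mathcal F|+2.$$
The second application leaves $P_U$ unchanged. Hence (10) holds, with the same $\kappa$, $\lambda$, and cost, and with no larger $\rho$.

Under (10), the distributions in Theorem 1 form a compact set on which all the bounds are continuous. The set of tuples in the theorem is therefore closed. Letting $\delta\to0$ along a sequence for which the distributions converge completes the proof. ∎

## Proof of Theorem 2

### C. Proof of Achievability

For rational $R_k\in[0,\kappa]$, take the code of Appendix A, with helper data $W'$ and an $nR_k$-bit generated key $K'$. For a chosen key $K$ of the same length, store $W=(W',K\oplus K')$. The actions are computed from $W'$ as before, and the decoder removes the mask using $\hat K'$.

The error probability and the cost are unchanged. The storage rate is $\rho+R_k+o(1)\le\rho+\kappa+o(1)$. The key $K$ is uniform and independent of $(X^n,W',K',Z^n)$, and hence so is $K\oplus K'$. The privacy leakage is therefore unchanged, and (21) gives
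$$I(K;W,Z^n)=I(K;K\oplus K'|W',Z^n)=nR_k-H(K'|W',Z^n)=o(n).$$
Taking the closure proves achievability.

### D. Proof of Converse

Only (26) must be replaced. We have
$$
\begin{aligned}
n(R_w+\delta)\ge I(\widetilde X^n;W|K)&\overset{(a)}{=}I(\widetilde X^n;W,K)\\
&\overset{(b)}{\ge}n\rho+I(K;Y^n|W)\overset{(c)}{\ge}n(\rho+\kappa)
\end{aligned}
$$
where $(a)$ holds because $K$ is independent of $\widetilde X^n$, $(b)$ is (25), and $(c)$ holds because (22) can be written as $n\kappa=I(K;Y^n|W)-I(K;Z^n|W)$. The reweighting in Appendix B does not increase $\rho+\kappa$, so the cardinality bounds and the limit $\delta\to0$ apply without change. ∎
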